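\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ph}{\mathbf{\Phi}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dt}{\widetilde{\mathbf{D}}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}

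\begin{document}
\title{The Sharp $\D$-RIP Threshold for General-dual-based $\ell_1$-analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal that is compressible in a frame $\D$ can be recovered from few measurements by $\ell_1$-analysis, with any dual frame of $\D$ serving as the analysis operator. Liu, Mi and Li gave a sufficient condition for this in terms of the $\D$-RIP constants of the sensing matrix and the product $\kappa$ of the upper bounds of the two frames. This article determines the exact tradeoff between $\kappa$ and the constant $\delta_{ts}$ for every $t\ge2$. We exhibit a function $K_t$, the supremum of an explicit rational function of two variables, such that recovery is stable when $\kappa<K_t(\delta_{ts})$ and $ts\geq3$, and can fail for all large $s$ when $\kappa>K_t(\delta_{ts})$. The threshold has a closed form for $\kappa\le t-1+\sqrt{t(t-1)}$. For all larger $\kappa$ it is strictly better than the earlier conditions, including those for the canonical dual. In particular, a condition on $\delta_{2s}$ alone suffices for every pair of dual frames, and its critical value is of order $1/\kappa$.

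\medskip
{\bf Keywords:} Compressed sensing, $\ell_1$-analysis, frames, dual frames, $\D$-RIP, sharp recovery conditions, pivotal sampling.
\end{abstract}

\section{Introduction}
In compressed sensing, a signal $\fb\in\R^n$ is to be estimated from the data
\begin{equation}\label{model}
\yb=\Ph\fb+\zb,\qquad \|\zb\|_2\le\epsilon,
\end{equation}
where the sensing matrix $\Ph\in\R^{m\times n}$ has fewer rows than columns. Many signals of interest are compressible in a redundant frame $\D\in\R^{n\times d}$. Every dual frame of $\D$, that is, every $\Dt\in\R^{n\times d}$ with $\D\Dt^*=\I$, supplies a coefficient vector $\Dt^*\fb$ for $\fb$. This led Liu, Mi and Li \cite{LML} to the \emph{general-dual-based $\ell_1$-analysis}
\begin{equation}\label{prog}
\hat\fb\in\underset{\tilde\fb\in\R^n}{\operatorname{argmin}}\ \|\Dt^*\tilde\fb\|_1\quad\text{s.t.}\quad\|\yb-\Ph\tilde\fb\|_2\le\epsilon .
\end{equation}
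One asks for conditions under which
\begin{equation}\label{bound}
\|\hat\fb-\fb\|_2\le C_0\,\epsilon+C_1\frac{\|\Dt^*\fb-(\Dt^*\fb)_s\|_1}{\sqrt s},
\end{equation}
where $(\cdot)_s$ keeps the $s$ entries of largest magnitude. Such conditions are usually expressed through the constants $\delta_k$ of the restricted isometry property adapted to $\D$ (the $\D$-RIP, see \eqref{rip}).

The case of a Parseval frame with $\Dt=\D$ is well understood. Cand\`es, Eldar, Needell and Randall \cite{CENR} introduced the $\D$-RIP and proved the first bound of the form \eqref{bound}. After several improvements, Zhang and Li \cite{ZL15} reached $\delta_{2s}<1/\sqrt2$, Chen and Li \cite{CL} obtained $\delta_{ts}<\sqrt{(t-1)/t}$, and Huang et al.\ \cite{HWZW} obtained $\delta_{ts}<t/(4-t)$ for $t<4/3$. These match the sharp results for $\D=\I$ of Cai and Zhang \cite{CZ} ($t\ge4/3$) and of Zhang and Li \cite{ZL18} ($t<4/3$).

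For general frames a second parameter enters. Let $B$ and $\Bt$ be upper frame bounds of $\D$ and $\Dt$, and put $\kappa=B\Bt\ge1$. The main theorem of \cite{LML} gives \eqref{bound} when
\begin{equation}\label{LMLcond}
\Big(1-\sqrt{\kappa s/b}\Big)^2\delta_{s+a}+\frac{\kappa s}{b}\,\delta_b<1-2\sqrt{\kappa s/b}
\end{equation}
for some integers $0<a<b\le4a$. This forces $b>4\kappa s$. Later work has concentrated on the canonical dual, for which $\kappa$ is the ratio of the frame bounds. Kabanava and Rauhut \cite{KR} treated Gaussian matrices directly. Lin and Li \cite{LL} used a restricted $q$-isometry property, and asked for tighter results under the $\D$-RIP. Closest to our work, Zhang, Qian, Gong and Zhou \cite[Section 4.2]{ZQGZ} state in the canonical setting a condition which reads, in our notation,
\[
\delta_{ts}<\frac{1-\kappa^2+4\kappa\sqrt{t(t-1)}}{(\kappa+1)^2+4\kappa(t-1)} .
\]
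After a common factor is cancelled, this becomes
\begin{equation}\label{Edef}
\kappa<E_t(\delta_{ts}),\qquad E_t(\delta):=\frac{1-\delta}{1+\delta}\big(\sqrt t+\sqrt{t-1}\big)^2 .
\end{equation}
At a fixed order, both \eqref{LMLcond} and \eqref{Edef} become void once $\kappa$ is large. For instance, \eqref{Edef} says nothing at order $2s$ when $\kappa\ge3+2\sqrt2$. We are not aware of a sharp condition for any $\kappa>1$.

In this article we find the exact threshold for \eqref{prog}. It is given by the function $K_t(\delta)$ defined in \eqref{Kdef}. Theorem \ref{thm:main} shows that, for $t\ge2$ and $ts\ge3$, the condition
\begin{equation}\label{newcond}
B\Bt<K_t(\delta_{ts})
\end{equation}
implies \eqref{bound} for every frame and every dual frame, with explicit constants. Theorem \ref{thm:sharp} shows that $K_t(\delta)$ cannot be replaced by any larger number, even for noiseless data and exactly sparse $\Dt^*\fb$.

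Condition \eqref{newcond} coincides with \eqref{Edef} when $\kappa\le t-1+\sqrt{t(t-1)}$. In that range, what is new is its validity for all dual frames and its sharpness. For every larger $\kappa$, \eqref{newcond} is strictly weaker than \eqref{Edef}. Moreover $K_t(\delta)$ grows like $1/\delta$ as $\delta\to0$, so \eqref{newcond} is never void.

The proof builds on the method of Cai and Zhang \cite{CZ}, who write the tail of the error as an average of sparse vectors and compare two sparse vectors whose tails have equal weight. For $\kappa>1$ the optimal comparison involves three vectors with unequal weights. The resulting extra terms have a favorable sign if the average is generated by pivotal sampling \cite{DT,Sri}.

The rest of the paper is arranged as follows. Section \ref{sec:pre} collects the notation, two decomposition lemmas and the properties of $K_t$. Section \ref{sec:suff} proves the recovery theorem and compares it with earlier conditions. Section \ref{sec:sharp} proves sharpness. Section \ref{sec:con} concludes and lists the cases that remain open. Two lemmas on the optimization problem defining $K_t$ are proved in the appendix.

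\section{Preliminaries}\label{sec:pre}
\subsection{Preliminaries for Frames and the $\D$-RIP}
All vectors and matrices are real, and $(\cdot)^*$ is the transpose. A vector is \emph{$k$-sparse} if it has at most $k$ nonzero entries. We write $\one_S$ for the indicator vector of a set $S$, and $\vb_S$ for the restriction of $\vb$ to $S$.

The columns of $\D\in\R^{n\times d}$ form a \emph{frame} with bounds $0<A\le B$ if $A\I\preceq\D\D^*\preceq B\I$, and a \emph{Parseval frame} if $\D\D^*=\I$. If $\Dt$ is a dual frame with upper bound $\Bt$, then $\|\D\vb\|_2^2\le B\|\vb\|_2^2$ and $\|\Dt^*\fb\|_2^2\le\Bt\|\fb\|_2^2$, so that $B\Bt\ge1$. The \emph{canonical dual} $\bar\D=(\D\D^*)^{-1}\D$ has upper bound $1/A$.

Following \cite{CENR}, $\Ph$ has the \emph{$\D$-RIP of order $k$ with constant $\delta=\delta_k\in(0,1)$} if
\begin{equation}\label{rip}
(1-\delta)\|\D\vb\|_2^2\le\|\Ph\D\vb\|_2^2\le(1+\delta)\|\D\vb\|_2^2\quad\text{for all $k$-sparse }\vb\in\R^d .
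\end{equation}
For $t>1$ and $\delta\in(0,1)$ we use throughout the abbreviations
\[
\tau=t-1,\qquad\gamma=\sqrt{\tau/t},\qquad\theta=\frac{2\delta}{1+\delta},\quad\text{so that}\quad1-\theta=\frac{1-\delta}{1+\delta}.
\]

\subsection{Pivotal Sampling}
Call a random vector $\wb\in\R^d$ with finitely many values \emph{admissible} if $\E\wb=\mathbf 0$ and $\E\,q(\wb)\ge0$ for every quadratic form $q$ that is nonnegative on $2$-sparse vectors. Without the last property, the next lemma is the sparse representation of a polytope from \cite{CZ,XX}. The procedure in its proof is the pivotal method of Deville and Till\'e \cite{DT}, also known as dependent rounding \cite{Sri}. For a related use of random sparsification to transfer inequalities between quadratic forms, see Oliveira \cite{Oli}.

\begin{Lemma}\label{lem:pivot}
Let $\bb\in\R^d$, let $r$ be a positive integer, and let $\mu=\max\{\|\bb\|_\infty,\|\bb\|_1/r\}$. There is an admissible $\wb$ such that $\bb+\wb$ is always $r$-sparse and $\E\|\wb\|_2^2\le\mu\|\bb\|_1-\|\bb\|_2^2$.
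\end{Lemma}

\begin{proof}
We may assume $\bb\ne\mathbf 0$. Start from $\cb=\bb$, and call an entry fractional if $0<|c_i|<\mu$. As long as there are two fractional entries $c_i,c_j$, add to $\cb$ the vector $\xi(\operatorname{sgn}(c_i)\eb_i-\operatorname{sgn}(c_j)\eb_j)$. Here $\xi$ equals $\min\{\mu-|c_i|,|c_j|\}$ or $-\min\{|c_i|,\mu-|c_j|\}$, with probabilities chosen so that its conditional mean is zero. Each step preserves $\|\cb\|_1$ and the bound $\|\cb\|_\infty\le\mu$, and lowers the number of fractional entries.

The final $\cb$ has at most one fractional entry. It therefore has $\lceil\|\bb\|_1/\mu\rceil\le r$ nonzero entries, and $\|\cb\|_2^2\le\mu\|\bb\|_1$. The vector $\wb=\cb-\bb$ is a sum of at most $d$ martingale differences, each $2$-sparse. For a quadratic form $q$ the cross terms have mean zero, so $\E\,q(\wb)$ is the sum of the expected values of $q$ on these differences. Thus $\wb$ is admissible. Finally, $\E\|\wb\|_2^2=\E\|\cb\|_2^2-\|\bb\|_2^2$.
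\end{proof}

We shall sample the same tail twice, once together with the head and once without it. The following lemma finds a cut between head and tail that suits both samplings.

\begin{Lemma}\label{lem:split}
Let $1\le s<k\le d$ be integers and $t=k/s$. Suppose $\xb\in\R^d$ and $\nu\ge0$ satisfy
\begin{equation}\label{cone}
\|\xb-(\xb)_s\|_1^2\le s\big(\|(\xb)_s\|_2^2+\nu\big).
\end{equation}
Then $\xb=\ab+\bb$, where $\ab$ and $\bb$ have disjoint supports and the following hold.
\begin{enumerate}
\item[(i)] There is an admissible $\wb_1$ such that every linear combination of $\ab$ and $\bb+\wb_1$ is $k$-sparse, and $\E\|\wb_1\|_2^2\le(\|\ab\|_2^2+\nu)/\tau-\|\bb\|_2^2$.
\item[(ii)] If $k\ge\max\{2s,3\}$, there is also an admissible $\wb_2$ such that $\bb+\wb_2$ is $k$-sparse, and $\E\|\wb_2\|_2^2\le(\|\ab\|_2^2+\nu)/t-\|\bb\|_2^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume $|x_1|\ge|x_2|\ge\cdots$, and put $L_j=\sum_{i>j}|x_i|$ and $P_j=\nu+\sum_{i\le j}x_i^2$. Let $t_0=t$ if $k\ge\max\{2s,3\}$, and $t_0=\tau$ otherwise. We look for $j\in\{s,\dots,k-1\}$ with
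\[
(\mathrm A_j)\quad L_j^2\le(k-j)P_j/\tau,\qquad\qquad(\mathrm B_j)\quad L_j|x_{j+1}|\le P_j/t_0 .
\]
Since $(\mathrm A_s)$ is \eqref{cone}, it is enough to show that if $(\mathrm A_j)$ holds and $(\mathrm B_j)$ fails, then $j<k-1$ and $(\mathrm A_{j+1})$ holds.

Suppose $t_0=\tau$. As $|x_k|\le L_{k-1}$, $(\mathrm A_{k-1})$ implies $(\mathrm B_{k-1})$, so $j<k-1$. Also $L_{j+1}^2\le L_j^2-L_j|x_{j+1}|\le(k-j-1)P_j/\tau$, which gives $(\mathrm A_{j+1})$.

Suppose $t_0=t$. Then $t\ge2$ and $4(k-s-1)\ge k$. From $L_{k-1}+(k-s-1)|x_k|\le L_s$ we get
\[
L_{k-1}|x_k|\le\frac{L_s^2}{4(k-s-1)}\le\frac{sP_s}{k}\le\frac{P_{k-1}}t .
\]
So $(\mathrm B_{k-1})$ holds, and $r:=k-j\ge2$. Put $\bar L=\sqrt{rP_j/\tau}\ge L_j>0$ and $\xi=P_j/(t\bar L)$. The failure of $(\mathrm B_j)$ gives $|x_{j+1}|>\xi$. Hence $0\le L_{j+1}\le\bar L-\xi$ and $P_{j+1}\ge P_j+\xi^2$. Now $(\mathrm A_{j+1})$ follows from
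\[
\frac{r-1}{\tau}(P_j+\xi^2)-(\bar L-\xi)^2=P_j\Big(\frac2t-\frac1\tau+\frac1{t^2}-\frac1{tr}\Big)\ge P_j\,\frac{(t-2)(t+1)}{2t^2\tau}\ge0 .
\]

With $j$ found, let $\ab$ consist of the first $j$ entries of $\xb$, and let $\bb=\xb-\ab$. Lemma \ref{lem:pivot} with $r=k-j$ gives (i), by $(\mathrm A_j)$ and $(\mathrm B_j)$. Lemma \ref{lem:pivot} with $r=k$ gives (ii), by $(\mathrm B_j)$ and $L_j^2/k\le L_s^2/k\le P_j/t$.
\end{proof}

\subsection{The Threshold Function}
Fix $t>1$ and $\delta\in(0,1)$. For $u\in[-1,1]$ and $v\in\R$, set
\begin{equation}\label{params}
\begin{gathered}
N=1-u^2+v^2,\qquad\sigma=1-u^2-uv,\qquad W=\frac{1-u^2}{t}+\frac{v^2}{\tau},\\
\rho=\frac{1+N+W}{2},\qquad p=(1-\theta)\sigma+\theta\rho,\qquad\Gamma=\rho^2-N .
\end{gathered}
\end{equation}
Direct computation gives
\begin{equation}\label{basic}
\Gamma=(\rho-1)^2+W>0,\qquad N-\sigma^2=(1-u^2)(u+v)^2,\qquad N/t\le W\le N/\tau .
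\end{equation}
In particular $|\sigma|\le\sqrt N<\rho$. The \emph{threshold function} is
\begin{equation}\label{Kdef}
K_t(\delta)=\sup_{|u|\le1,\ v\in\R}K(u,v),\qquad K(u,v)=1+\frac{N-p^2}{\theta\,\Gamma}.
\end{equation}
Since $(1-\theta)\sigma^2+\theta\rho^2-p^2=\theta(1-\theta)(\rho-\sigma)^2$, we also have
\begin{equation}\label{Kalt}
K(u,v)=\frac{1-\theta}{\Gamma}\Big(\frac{N-\sigma^2}{\theta}+(\rho-\sigma)^2\Big).
\end{equation}

To compare $K(u,v)$ with a number $\kappa$, put $\Lambda=\theta(\kappa-1)$ and
\begin{equation}\label{Fdef}
F=(1+\Lambda)N-p^2-\Lambda\rho^2=\theta\,\Gamma\cdot\big(K(u,v)-\kappa\big).
\end{equation}
For arbitrary real numbers $\bar p,\bar\rho$, define
\begin{equation}\label{Qdef}
\omega=\theta\bar p+\Lambda\bar\rho,\qquad Q(\alpha,\beta)=\big(\bar p\alpha+(1-\bar p)\beta\big)^2+\Lambda\big(\bar\rho\alpha+(1-\bar\rho)\beta\big)^2 .
\end{equation}
Expanding the squares yields the identity
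\begin{equation}\label{tangent}
F+(p-\bar p)^2+\Lambda(\rho-\bar\rho)^2=(1-u^2)\Big(Q(0,1)-\frac\omega t\Big)+H(u,v),
\end{equation}
where
\begin{align*}
H(u,v)&=(\bar p^2+\Lambda\bar\rho^2-\omega)u^2+2(1-\theta)\bar p\,uv+(1+\Lambda-\omega/\gamma^2)v^2\\
&=Q(u+v,v)-\omega\big((u+v)^2+v^2/\tau\big).
\end{align*}

\begin{Lemma}\label{lem:K}
Let $t>1$. The function $K_t$ is finite and strictly decreasing on $(0,1)$. Moreover:
\begin{enumerate}
\item[(i)] $K_t(\delta)\ge K(1,\gamma)=E_t(\delta)$. Equality holds if $1/(1+2\gamma)\le\delta\le\gamma$, and the inequality is strict if $\delta<1/(1+2\gamma)$.
\item[(ii)] $K_t(\delta)\le1+t/\theta$ for all $\delta$, and $K_t(\delta)\ge1+(t-1)/\theta$ for $\delta\le\gamma/(2+\gamma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The upper bound in (ii) follows from $N\le tW\le t\Gamma$. By \eqref{Kalt}, $K_t(\delta)/(1-\theta)$ is positive and nonincreasing in $\delta$, so $K_t$ is strictly decreasing.

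At $(u,v)=(1,\gamma)$ we have $N=\gamma^2$, $\sigma=-\gamma$, $\rho=1$ and $\Gamma=1/t=1-\gamma^2$. So \eqref{Kalt} gives $K(1,\gamma)=(1-\theta)(1+\gamma)/(1-\gamma)=E_t(\delta)$. Apply \eqref{tangent} with $\kappa=E_t(\delta)$, $\bar p=\theta-(1-\theta)\gamma$ and $\bar\rho=1$. Then $1-\bar p=\kappa(1-\gamma)$ and $\omega=\theta\kappa\gamma$, and the identity reads
\[
F+(p-\bar p)^2+\Lambda(\rho-1)^2=\frac{\kappa}{t}\big(1-\theta(1+\gamma)\big)(1-u^2)-\frac{(1-\theta)\bar p}{\gamma}(v-\gamma u)^2 .
\]
Note that $\delta\ge1/(1+2\gamma)$ is equivalent to $\theta(1+\gamma)\ge1$, and $\delta\le\gamma$ is equivalent to $\Lambda\ge0$. If both hold, then $\bar p>0$ and $F\le0$ everywhere, so $K_t(\delta)=\kappa$. If $\theta(1+\gamma)<1$, take $v=\gamma u$ with $u$ slightly below $1$. The two squares on the left are $O((1-u)^2)$, so $F>0$. This proves (i).

For the lower bound in (ii), follow the arc $\{\rho=1,\ u,v\ge0\}$ from $(1,\gamma)$ to $(1/\sqrt{t+1},0)$. At the first point $p=\theta-(1-\theta)\gamma\le0$, and at the second $p>0$. At a point of the arc where $p=0$ we have $(N-p^2)/\Gamma=N/W\ge\tau$.
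\end{proof}

The next two lemmas are proved in Appendix \ref{app}. The first is used for recovery and the second for sharpness.

\begin{Lemma}\label{lem:max}
If $t\ge2$ and $K_t(\delta)>1$, then the supremum in \eqref{Kdef} is attained at a point where $|p|\le|v|$.
\end{Lemma}

\begin{Lemma}\label{lem:dual}
Let $t>1$, $\kappa\ge1$, $\kappa>K_t(\delta)$ and $\Lambda=\theta(\kappa-1)$. There are $\bar p,\bar\rho\in\R$ such that, in the notation \eqref{Qdef},
\begin{equation}\label{dualineq}
Q(0,1)<\omega/t\qquad\text{and}\qquad Q(\alpha,\beta)<\omega(\alpha^2+\beta^2/\tau)\quad\text{for all }(\alpha,\beta)\ne(0,0).
\end{equation}
\end{Lemma}

\section{Sufficient Conditions for Stable Recovery}\label{sec:suff}
We first treat an arbitrary dual frame, and then discuss what the result means for the canonical dual.

\subsection{The Case of an Arbitrary Dual Frame}
\begin{Theorem}\label{thm:main}
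Let $\D\in\R^{n\times d}$ be a frame with upper bound $B$, let $\Dt$ be any dual frame of $\D$ with upper bound $\Bt$, and put $\kappa=B\Bt$. Let $1\le s<k\le d$ be integers, $t=k/s$, and let $\Ph$ have the $\D$-RIP of order $k$ with constant $\delta$. Set
\[
K=\begin{cases}K_t(\delta)&\text{if }k\ge\max\{2s,3\},\\ E_t(\delta)&\text{otherwise.}\end{cases}
\]
If $\kappa<K$, then for all $\fb$ and $\yb$ as in \eqref{model}, every solution $\hat\fb$ of \eqref{prog} satisfies \eqref{bound} with
\[
C_0=\frac{2(\sqrt K+2t+2)}{\sqrt K-\sqrt\kappa},\qquad C_1=\frac{2\sqrt B}{\sqrt K-\sqrt\kappa}.
\]
\end{Theorem}

\begin{proof}
Note that $K>1$. We fix $(u,v)$ with
\begin{equation}\label{choice}
K(u,v)=K\qquad\text{and}\qquad p^2\le v^2 .
\end{equation}
If $k\ge\max\{2s,3\}$, such a point exists by Lemma \ref{lem:max}. Otherwise take $(u,v)=(1,\gamma)$, where $K>1$ means precisely that $p^2<N=v^2$.

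Let $\hb=\fb-\hat\fb$ and $\xb=\Dt^*\hb$. Then $\D\xb=\hb$, $\|\xb\|_2\le\sqrt{\Bt}\|\hb\|_2$ and $\|\Ph\hb\|_2\le2\epsilon$. Introduce the quadratic forms
\[
G(\cb)=\frac{\|\D\cb\|_2^2}{B},\qquad M(\cb)=\frac{\|\Ph\D\cb\|_2^2}{(1+\delta)B},
\]
and write $G(\cdot,\cdot)$ and $M(\cdot,\cdot)$ for the associated bilinear forms. We have $G(\cb)\le\|\cb\|_2^2$ for all $\cb$, and \eqref{rip} becomes
\begin{equation}\label{GM}
(1-\theta)G(\cb)\le M(\cb)\le G(\cb)\quad\text{for $k$-sparse }\cb .
\end{equation}
The argument has three steps.

\medskip\noindent{\bf Step 1: Split the coefficient error.}
Let $T_0$ index the $s$ largest entries of $\Dt^*\fb$ in magnitude, and let $\eta=2\|\Dt^*\fb-(\Dt^*\fb)_s\|_1/\sqrt s$. As in \cite{CENR,LML}, the inequality $\|\Dt^*\fb-\xb\|_1\le\|\Dt^*\fb\|_1$ and the triangle inequality give $\|\xb_{T_0^c}\|_1\le\|\xb_{T_0}\|_1+\sqrt s\,\eta$. Hence
\[
\|\xb-(\xb)_s\|_1\le\sqrt s\,\big(\|(\xb)_s\|_2+\eta\big),
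\]
and \eqref{cone} holds with $\nu=2\eta\|\xb\|_2+\eta^2$. Take $\ab,\bb,\wb_1,\wb_2$ from Lemma \ref{lem:split}. If $k<\max\{2s,3\}$, then $u=1$, and all terms below that carry the factor $1-u^2$ are omitted, so $\wb_2$ is not needed. Put
\[
V_i=\E\,G(\wb_i),\qquad\Delta_i=\E\,[G(\wb_i)-M(\wb_i)]\qquad(i=1,2).
\]
Since $k\ge2$, the form $G-M$ is nonnegative on $2$-sparse vectors. Admissibility therefore gives $\Delta_i\ge0$. Lemma \ref{lem:split} also gives
\begin{equation}\label{var}
v^2V_1+(1-u^2)V_2\le W(\|\ab\|_2^2+\nu)-N\|\bb\|_2^2 .
\end{equation}

\medskip\noindent{\bf Step 2: Apply the $\D$-RIP to three random vectors.}
The vectors $v\xb+u\ab+v\wb_1$, $\ \bb+\wb_2$ and $\ab-p\xb-p\wb_1$ are $k$-sparse. Apply the lower bound in \eqref{GM} to the first two and the upper bound to the third. Since $\E\wb_i=\mathbf 0$, taking expectations yields
\begin{align*}
(1-\theta)G(v\xb+u\ab)&\le M(v\xb+u\ab)+v^2(\theta V_1-\Delta_1),\\
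(1-\theta)G(\xb-\ab)&\le M(\xb-\ab)+\theta V_2-\Delta_2,\\
-G(\ab-p\xb)&\le-M(\ab-p\xb)+p^2\Delta_1 .
\end{align*}
Multiply the second line by $1-u^2$ and add the three lines. The terms containing $\Delta_i$ sum to $-(v^2-p^2)\Delta_1-(1-u^2)\Delta_2$, which is nonpositive by \eqref{choice}. For any quadratic form $q$,
\[
q(v\xb+u\ab)+(1-u^2)q(\xb-\ab)=Nq(\xb)-2\sigma q(\xb,\ab)+q(\ab).
\]
By the definitions of $p$ and $K(u,v)$, the left sides therefore add up to
\[
\big((1-\theta)N-p^2\big)G(\xb)+2\theta\rho\,G(\xb,\ab)-\theta G(\ab)=\theta\Gamma K\,G(\xb)-\theta G(\rho\xb-\ab).
\]
Likewise, the terms containing $M$ add up to
\[
(N-p^2)M(\xb)+2(p-\sigma)M(\xb,\ab)=\theta\Gamma(K-1)M(\xb)+2\theta(\rho-\sigma)M(\xb,\ab).
\]
Dividing by $\theta$, we obtain
\begin{equation}\label{sum}
\Gamma K\,G(\xb)\le G(\rho\xb-\ab)+v^2V_1+(1-u^2)V_2+\Gamma(K-1)M(\xb)+2(\rho-\sigma)M(\xb,\ab).
\end{equation}

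\medskip\noindent{\bf Step 3: Estimate $\|\hb\|_2$.}
We have $G(\rho\xb-\ab)\le(\rho-1)^2\|\ab\|_2^2+\rho^2\|\bb\|_2^2$. By \eqref{var} and \eqref{basic}, the first three terms on the right of \eqref{sum} total at most
\[
\big((\rho-1)^2+W\big)\|\ab\|_2^2+(\rho^2-N)\|\bb\|_2^2+W\nu\le\Gamma(\|\xb\|_2^2+\nu)=\Gamma(\|\xb\|_2+\eta)^2 .
\]
As $\ab$ is $k$-sparse, $M(\ab)\le\|\ab\|_2^2\le\|\xb\|_2^2$, so $|M(\xb,\ab)|\le\sqrt{M(\xb)}\,\|\xb\|_2$. Furthermore $2(\rho-\sqrt N)\ge(1-\sqrt N)^2+N/t\ge1/(t+1)$, and thus
\[
0<\frac{\rho-\sigma}{\Gamma}\le\frac1{\rho-\sqrt N}\le2t+2 .
\]
With $R=\sqrt K+2t+2$, inequality \eqref{sum} now gives $K\,G(\xb)\le\big(\|\xb\|_2+\eta+R\sqrt{M(\xb)}\big)^2$. Take square roots and multiply by $\sqrt B$ to get
\[
\sqrt K\,\|\hb\|_2\le\sqrt\kappa\,\|\hb\|_2+\sqrt B\,\eta+2R\epsilon .
\]
Since $\kappa<K$, this is \eqref{bound} with the stated constants.
\end{proof}

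\noindent{\bf Remark 1:}\ Theorem \ref{thm:main} contains the recovery conditions of both theorems of \cite{LML}. The first is \eqref{LMLcond}. The second concerns the canonical dual, and reads $(1-\kappa s/b)^2(1-\delta_{s+a})>(\kappa^3s/b)(1+\delta_b)$ with $b>\kappa s$ and $a<b\le4a$. Each of the two implies
\[
\frac{1+\delta_b}{1-\delta_{s+a}}<\frac{b}{\kappa s}.
\]
Take $k=\min\{s+a,b\}$ and $\delta=\min\{\delta_{s+a},\delta_b\}$. Then $b/s\le\max\{t,4\tau\}\le(\sqrt t+\sqrt\tau)^2$, so $\kappa<E_t(\delta)\le K_t(\delta)$. For $\kappa=\sqrt2$, the condition worked out in \cite[Remark 2]{LML} is $\delta_{8s}<0.3104$. Here $\delta_{8s}<0.9098$ is enough, and so is $\delta_{2s}<0.6094$.

\medskip\noindent{\bf Remark 2:}\ The order of the $\D$-RIP need not grow with $\kappa$. By Lemma \ref{lem:K}(ii), for $s\ge2$ and $\kappa\ge2+\sqrt2$ it suffices that
\[
\delta_{2s}<\frac1{2\kappa-3}.
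\]
For $\kappa=5$ this is $\delta_{2s}<1/7$, whereas \eqref{Edef} requires $\delta_{2s}<0.0766$. For $\kappa=10$ it is $\delta_{2s}<1/17$, whereas \eqref{Edef} cannot be met at this order.

\medskip\noindent{\bf Remark 3:}\ The hypothesis involves $\Dt$ only through $\Bt$. The theorem therefore also applies to a dual frame chosen from the data, such as the optimal dual of \cite{LML}, whenever the upper bound of that dual is less than $K/B$.

\subsection{The Case of the Canonical Dual Frame}
For $\Dt=\bar\D$, Theorem \ref{thm:main} applies with $\kappa=B/A$. Exchanging the roles of $\D$ and $\bar\D$, it also covers the analysis operator $\D^*$ under the $\bar\D$-RIP, which is the setting of the question in \cite{LL}. In both cases it suffices that
\[
\frac{1+\delta}{1-\delta}<\frac{(\sqrt t+\sqrt{t-1})^2}{\kappa}.
\]
The examples of Section \ref{sec:sharp} use noncanonical duals when $\kappa>1$. However, a modification of the example in \cite{CZ} shows that even for canonical duals the right side cannot be raised by more than $1-1/\kappa$.

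\begin{Proposition}\label{prop:can}
Let $t\ge4/3$, $\kappa\ge1$ and $\frac{1+\delta}{1-\delta}>\frac{(\sqrt t+\sqrt{t-1})^2}{\kappa}+1-\frac1\kappa$. For all large $s$ there are an invertible $\D$ with $B/A=\kappa$, a matrix $\Ph$ with the $\D$-RIP of order $\lceil ts\rceil$ and constant $\delta$, and a signal $\fb$ with $s$-sparse $\bar\D^*\fb$, such that $\fb$ does not solve \eqref{prog} for $\Dt=\bar\D$, $\yb=\Ph\fb$, $\epsilon=0$.
\end{Proposition}

\begin{proof}
Let $\lambda=1/\gamma-1\le1$ and $\xb=\one_S+\lambda\one_T$, where $S,T$ are disjoint, $|S|=s$ and $|T|=\lceil s/\lambda\rceil-1$. Let $\vartheta_s$ be the fraction of $\|\xb\|_2^2$ lying outside the $\lceil ts\rceil$ largest entries. Since $\tau\lambda=\gamma/(1+\gamma)<1$,
\[
\vartheta_s\to\frac{\lambda(1-\tau\lambda)}{1+\lambda}=\frac{1-\gamma}{1+\gamma}=(\sqrt t+\sqrt\tau)^{-2}.
\]
Let $\Pi$ be the orthogonal projection onto $\xb^\perp$. Take $\D=\Pi+\kappa^{-1/2}(\I-\Pi)$ and $\Ph$ with $\Ph^*\Ph=(1+\delta)\Pi$. A nonzero $\lceil ts\rceil$-sparse $\vb$ has $\|\Pi\vb\|_2^2\ge\vartheta_s\|\vb\|_2^2$, so
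\[
1\le\frac{\|\D\vb\|_2^2}{\|\Pi\D\vb\|_2^2}\le1+\frac{1/\vartheta_s-1}{\kappa}\le\frac{1+\delta}{1-\delta}
\]
for large $s$. This is \eqref{rip}. For $\fb=\D\one_S$, the vector $\fb-\D\xb$ is feasible and has objective value $\lambda|T|<s$.
\end{proof}

\section{Sharpness of the Recovery Condition}\label{sec:sharp}
As in \cite{DG,CZ}, we use sensing matrices with a one-dimensional kernel. Here the two frames have to be constructed as well, and the range of $\Dt^*$ has to contain a sparse vector on which recovery fails.

\begin{Theorem}\label{thm:sharp}
Let $t>1$, $\delta\in(0,1)$ and $\kappa\ge1$ satisfy $\kappa>K_t(\delta)$. For all sufficiently large $s$ there exist a Parseval frame $\D$, a dual frame $\Dt$ with upper bound $\kappa$, a matrix $\Ph$ having the $\D$-RIP of order $k=\lceil ts\rceil$ with constant $\delta$, and a signal $\fb$ with $s$-sparse $\Dt^*\fb$, such that $\fb$ does not solve \eqref{prog} for $\yb=\Ph\fb$ and $\epsilon=0$.
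\end{Theorem}

\begin{proof}
If $\kappa=1$, let $\kappa'=1$. Otherwise choose $\kappa'$ with $\max\{1,K_t(\delta)\}<\kappa'<\kappa$. Put $\Lambda=\theta(\kappa'-1)$ and take $\bar p,\bar\rho$ from Lemma \ref{lem:dual}, applied to $\kappa'$. Then
\begin{equation}\label{ray}
0\le\theta\bar p^2+\Lambda\bar\rho^2\le Q(1,0)<\omega .
\end{equation}
By the Cauchy--Schwarz inequality, $\omega^2\le(\theta+\Lambda)(\theta\bar p^2+\Lambda\bar\rho^2)<\theta\kappa'\omega$. Hence $\lambda:=\theta\kappa'/\omega-1$ is positive.

Let $l=s-1$ and $t_s=k/l$, so that $t_s\to t$ as $s\to\infty$. Changing $\bar p$ by $O(1/s)$, and $\omega$, $Q$, $\lambda$ accordingly, we can make $l/\lambda$ an integer. The inequalities \eqref{dualineq} are stable under small perturbations. For large $s$ they therefore hold for the new parameters with $t_s$ in place of $t$, and so does \eqref{ray}.

\medskip\noindent{\bf Step 1: Construct the first block of $\D$.}
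Let $S,T$ be disjoint sets with $|S|=l$ and $|T|=l/\lambda$. In $\R^{S\cup T}$ define
\[
\xb=\one_S+\lambda\one_T,\qquad
\gb=\sqrt{\frac{\theta}{\omega l}}\big(\bar p\one_S+(1-\bar p)\one_T\big),\qquad
\rb=\sqrt{\frac{\Lambda}{\omega l}}\big(\bar\rho\one_S+(1-\bar\rho)\one_T\big).
\]
From the definitions of $\omega$ and $\lambda$,
\begin{equation}\label{xgr}
\ip\gb\xb=\sqrt{\frac{\theta l}{\omega}},\qquad\ip\rb\xb=\sqrt{\frac{\Lambda l}{\omega}},\qquad\|\xb\|_2^2=\frac{\theta\kappa'l}{\omega},\qquad\xb=\ip\gb\xb\gb+\ip\rb\xb\rb .
\end{equation}
The range of $\gb\gb^*+\rb\rb^*$ lies in the plane spanned by $\one_S$ and $\one_T$. On this plane one eigenvalue is $1$, by \eqref{xgr}. The other is less than $1$, because \eqref{ray} says that the Rayleigh quotient of $\one_S$ is less than $1$. Thus $\|\rb\|_2\le1$, and we may set
\[
\D_0=(\I-\rb\rb^*)^{1/2},\qquad\hb=\D_0\xb .
\]
By \eqref{xgr}, $\D_0\hb=\ip\gb\xb\gb$ and $\|\hb\|_2=\ip\gb\xb$. So the unit vector $\hb_0=\hb/\|\hb\|_2$ satisfies $\ip{\hb_0}{\D_0\vb}=\ip\gb\vb$ for all $\vb$.

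\medskip\noindent{\bf Step 2: Bound the correlation of $\hb_0$ with sparse combinations.}
Let $Z$ be the positive semidefinite $2\times2$ matrix of the form $Q/\omega$. For $\xi\in[0,1]$ put $Z_\xi=\operatorname{diag}(\xi,t_s-\xi)^{1/2}\,Z\,\operatorname{diag}(\xi,t_s-\xi)^{1/2}$. The function
\[
\det(\I-Z_\xi)=1-\xi Z_{11}-(t_s-\xi)Z_{22}+\xi(t_s-\xi)\det Z
\]
is concave in $\xi$, and by \eqref{dualineq} it is positive at $\xi=0$ and $\xi=1$. The diagonal entry $1-(t_s-\xi)Z_{22}$ of $\I-Z_\xi$ is positive too. Hence $Z_\xi\prec\I$ for all $\xi\in[0,1]$.

Let $\vb\ne\mathbf 0$ be $k$-sparse with $\xi l$ nonzero entries in $S$. Then $\alpha=\ip{\one_S}\vb$ and $\beta=\ip{\one_T}\vb$ satisfy $|\alpha|\le\sqrt{\xi l}\,\|\vb_S\|_2$ and $|\beta|\le\sqrt{(t_s-\xi)l}\,\|\vb_T\|_2$. Therefore
\[
\ip\gb\vb^2+\theta\ip\rb\vb^2=\frac{\theta}{\omega l}\,Q(\alpha,\beta)<\theta\|\vb\|_2^2 ,
\]
that is, $\ip{\hb_0}{\D_0\vb}^2<\theta\|\D_0\vb\|_2^2$. By compactness there is $\theta'<\theta$ with
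\begin{equation}\label{corr}
|\ip{\hb_0}{\D_0\vb}|\le\sqrt{\theta'}\,\|\D_0\vb\|_2\quad\text{for all $k$-sparse }\vb .
\end{equation}

\medskip\noindent{\bf Step 3: Complete $\D_0$ to a Parseval frame.}
Let $J>k$, let $\one\in\R^J$ be the all-ones vector, and let $\Pi$ be the orthogonal projection of $\R^J$ onto $\one^\perp$. Identify $\R^d$ with $\R^{S\cup T}\oplus\R^J$ and $\R^n$ with $\R^{S\cup T}\oplus\one^\perp$, and regard $\R^{S\cup T}$ as a subspace of both. Define
\[
\D(\vb,\wb)=\big(\D_0\vb+J^{-1/2}\ip\one\wb\,\rb,\ \Pi\wb\big).
\]
Since $\D_0^2+\rb\rb^*=\I$ and $\Pi\one=\mathbf 0$, we have $\D\D^*=\I$.

Let $(\vb,\wb)$ be $k$-sparse, and put $\eb=J^{-1/2}\ip\one\wb\rb$. Then $\|\eb\|_2^2\le(k/J)\|\wb\|_2^2$ and $\|\Pi\wb\|_2^2\ge(1-k/J)\|\wb\|_2^2$. By \eqref{corr},
\[
|\ip{\hb_0}{\D(\vb,\wb)}|\le\sqrt{\theta'}\,\|\D_0\vb+\eb\|_2+2\|\eb\|_2\le\Big(\sqrt{\theta'}+2\sqrt{\tfrac{k}{J-k}}\Big)\|\D(\vb,\wb)\|_2 .
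\]
Fix $J$ so large that the bracket is at most $\sqrt\theta$. Choose $\Ph\in\R^{(n-1)\times n}$ with $\Ph^*\Ph=(1+\delta)(\I-\hb_0\hb_0^*)$. Then $\Ph\hb=\mathbf 0$, and \eqref{rip} holds because $(1+\delta)(1-\theta)=1-\delta$.

\medskip\noindent{\bf Step 4: Construct the dual frame and the signal.}
Pick $j\in T$. Let $\cb=\one_S+s\,\eb_j$, which is $s$-sparse, and let $X=\operatorname{span}\{\xb,\cb\}$. We claim that, for large $s$,
\begin{equation}\label{lowerX}
\|\D\vb\|_2^2=\|\vb\|_2^2-\ip\rb\vb^2\ge\|\vb\|_2^2/\kappa\quad\text{for all }\vb\in X .
\end{equation}
If $\kappa=1$ this is clear, since $\rb=\mathbf 0$. Otherwise, observe that the entries of $\rb$ and of $\xb/\|\xb\|_2$ are $O(s^{-1/2})$, while $\|\cb\|_1\le2\|\cb\|_2$. So the inner products of these two vectors with $\cb/\|\cb\|_2$ are $O(s^{-1/2})$. The squared norm of the projection of $\rb$ onto $X$ is therefore
\[
\frac{\ip\rb\xb^2}{\|\xb\|_2^2}+O(1/s)=1-\frac1{\kappa'}+O(1/s),
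\]
and \eqref{lowerX} follows from $\kappa'<\kappa$.

By \eqref{lowerX}, each vector in $\R^n$ is uniquely of the form $\D\vb+\fb'$ with $\vb\in X$ and $\fb'\perp\D X$. Define
\[
\Dt^*(\D\vb+\fb')=\vb+\D^*\fb' .
\]
Then $\D\Dt^*=\I$. Since $\ip\vb{\D^*\fb'}=0$, we have $\|\vb+\D^*\fb'\|_2^2=\|\vb\|_2^2+\|\fb'\|_2^2\le\kappa\|\D\vb+\fb'\|_2^2$. So $\Dt$ is a dual frame with upper bound $\kappa$.

Finally let $\fb=\D\cb$, so that $\Dt^*\fb=\cb$. The vector $\fb-\hb$ is feasible, and for $s\ge\lambda$,
\[
\|\Dt^*(\fb-\hb)\|_1=\|\cb-\xb\|_1=(s-\lambda)+(l-\lambda)<s+l=\|\Dt^*\fb\|_1 .
\]
Hence $\fb$ is not a minimizer.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:sharp} identify $K_t$ as the exact threshold for $t\ge2$. Together with Lemma \ref{lem:K}(i), they also give the following closed form, which extends down to $t=4/3$.

\begin{Corollary}\label{cor:closed}
Let $t\ge4/3$ and $1\le\kappa\le t-1+\sqrt{t(t-1)}$, and put
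\[
\delta^\star=\frac{(\sqrt t+\sqrt{t-1})^2-\kappa}{(\sqrt t+\sqrt{t-1})^2+\kappa}.
\]
If $ts\le d$ is an integer, $B\Bt\le\kappa$ and $\delta_{ts}<\delta^\star$, then \eqref{bound} holds. For every $\delta\in(\delta^\star,1)$, the conclusion of Theorem \ref{thm:sharp} holds.
\end{Corollary}

\begin{proof}
We have $E_t(\delta^\star)=\kappa$. The range of $\kappa$ is $[1,\gamma/(1-\gamma)]$, which corresponds to $1/(1+2\gamma)\le\delta^\star\le\gamma$. Hence $K_t(\delta^\star)=\kappa$ as well. Both $E_t$ and $K_t$ are strictly decreasing, so the two theorems apply.
\end{proof}

\noindent{\bf Remark 4:}\ At $\kappa=1$ the corollary returns the bound $\sqrt{(t-1)/t}$ of \cite{CZ,CL}. At the other extreme, fix $t\ge2$ and let $\kappa\to\infty$. By Lemma \ref{lem:K}(ii), the critical value of $\delta_{ts}$ then lies between $(t-1-o(1))/(2\kappa)$ and $(t+o(1))/(2\kappa)$. The dependence on $B\Bt$ observed in \cite{LML} is thus a property of the program \eqref{prog} itself.

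\section{Conclusions}\label{sec:con}
For every $t\ge2$ we have determined how large the product of the upper frame bounds may be if a given $\D$-RIP constant of order $ts$ is to guarantee stable recovery by general-dual-based $\ell_1$-analysis. The answer is $K_t(\delta_{ts})$. As in the classical case, sharpness is meant for large $s$.

Some cases are not settled here. We do not decide the boundary case $\kappa=K_t(\delta)$. For $1<t<2$, and for $(s,k)=(1,2)$, recovery is proved only under $\kappa<E_t(\delta)$. For $1<t<2$ this is shown to be sharp only in the range of Corollary \ref{cor:closed}. If only canonical duals are allowed, the exact threshold may be larger than $K_t$, within the limit set by Proposition \ref{prop:can}.

\appendix
\section{The Optimization Problem Behind the Threshold}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:max}]
As $|v|\to\infty$ we have $N-p^2\to-\infty$, uniformly in $u$. Since $K_t(\delta)>1$, the supremum is attained, and $p^2<N$ at every maximizer. Take a maximizer and suppose that $|p|>|v|$. We derive a contradiction.

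By the symmetry $(u,v)\mapsto(-u,-v)$ we may assume $v\ge0$. Then $\sigma\ge-v$, so $p>-v$, and hence $p>v$. From $v^2<p^2<N$ we get $|u|<1$. If $u<0<v$, replacing $u$ by $-u$ would keep $N$ and $\rho$ and strictly lower $|p|$, which is impossible. If $v=0$, the sign of $u$ is immaterial. So we may assume $0\le u<1$.

Take $\kappa=K_t(\delta)$ in \eqref{Fdef}. Then $F\le0$, with equality at our point, so the gradient of $F$ vanishes there. With $\Omega=\theta p+\Lambda\rho$, this means
\begin{align}
(1+\Lambda)v+(1-\theta)p\,u-\Omega\,v\,t/\tau&=0,\label{g1}\\
-(1+\Lambda)u+(1-\theta)p\,(2u+v)+\Omega\,u\,(t+1)/t&=0.\label{g2}
\end{align}
Since $p>0$, if one of $u,v$ vanishes then so does the other. In that case $N=\sigma=1<\rho$, so $p^2>N$, which is excluded. Hence $u,v>0$. Put $w=u+v$. Adding $(t^2-1)/v$ times \eqref{g1} to $t^2/u$ times \eqref{g2} eliminates $\Omega$ and gives
\[
1+\Lambda=(1-\theta)\,p\,\frac{t^2w^2-u^2}{uv}.
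\]
On the other hand, $F=0$ gives $(1+\Lambda)\Gamma=\rho^2-p^2=(1-\theta)(\rho-\sigma)(\rho+p)$. Therefore
\begin{equation}\label{star}
\Gamma\,\frac{t^2w^2-u^2}{uv}=(\rho-\sigma)\Big(1+\frac\rho p\Big).
\end{equation}
We use the following facts:
\begin{equation}\label{facts}
p>\sigma=1-uw,\qquad v-\sigma=(1+u)(w-1),\qquad(t+1)\Gamma\ge\rho^2+t(1-\rho)^2 .
\end{equation}
The last one holds because $(t+1)\Gamma=\rho^2-N+t(\rho-1)^2+tW$ and $tW\ge N$.

\medskip\noindent{\bf Case 1: $w\le1$.}
Then $\sigma\ge v>0$. As $p>\sigma$, the right side of \eqref{star} is less than $(\rho^2-\sigma^2)/\sigma<\rho^2/\sigma$. The left side is at least
\[
\frac{\rho^2}{t+1}\cdot\frac{(t^2-1)w^2}{uv}\ge\frac{\rho^2w^2}{uv}\ge\frac{\rho^2}{\sigma},
\]
because $t\ge2$ and $\sigma w^2-uv=w^2-uw^3-uw+u^2\ge(w-u)^2$. This is a contradiction.

\medskip\noindent{\bf Case 2: $w>1$.}
Multiply \eqref{star} by $v$. As $p>v$, the right side becomes less than
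\[
(\rho-\sigma)(\rho+v)\le\Big(\rho+\frac{v-\sigma}2\Big)^2\le(\rho+w-1)^2=\big(\rho w+(1-\rho)(w-1)\big)^2 .
\]
By \eqref{facts}, $u<1$ and $t\ge2$, the left side becomes at least
\[
\Gamma(t^2w^2-1)\ge\big(\rho^2+t(1-\rho)^2\big)\Big(w^2+\frac{w^2-1}{t+1}\Big).
\]
If $\rho\ge1$, this is at least $\rho^2w^2\ge(\rho+w-1)^2$. If $\rho<1$, then $v\le\sqrt N<1$, so $w<2$ and $(w^2-1)/(t+1)\ge(w-1)^2/t$. The Cauchy--Schwarz inequality then bounds the last product from below by $(\rho w+(1-\rho)(w-1))^2$. Either way we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Choose $\zeta$ with $0<t\zeta<\theta(\kappa-K_t(\delta))$. By \eqref{Fdef} and $N\le t\Gamma$,
\begin{equation}\label{neg}
F+\zeta N<0\quad\text{for all }(u,v)\in[-1,1]\times\R .
\end{equation}
Let $\mathcal Y$ be the convex set of positive semidefinite $2\times2$ matrices $Y$ with $Y_{11}\le1$. Replacing $u^2,uv,v^2$ in \eqref{params} by $Y_{11},Y_{12},Y_{22}$ turns $N,\sigma,W,\rho,p$ into affine functions of $Y$. The function
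\[
\Psi=(1+\Lambda+\zeta)N-p^2-\Lambda\rho^2
\]
tends to $-\infty$ on $\mathcal Y$ as $Y_{22}\to\infty$, since $N\le1+Y_{22}$ and $p\ge\theta Y_{22}/2-\sqrt{Y_{22}}$. So it attains its maximum at some $\bar Y\in\mathcal Y$. Let $\bar p=p(\bar Y)$ and $\bar\rho=\rho(\bar Y)$.

One may always increase $Y_{22}$ within $\mathcal Y$. The derivative of $\Psi$ at $\bar Y$ in this direction is $1+\Lambda+\zeta-\omega/\gamma^2$, and it must be nonpositive. Hence $\omega>0$. Next consider the direction $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$. It leaves $N$ and $\sigma$ unchanged and lowers $\rho$ at the rate $1/(2t\tau)$, so the derivative of $\Psi$ along it is $\omega/(t\tau)>0$. This direction would be feasible if $\bar Y$ were positive definite. Thus $\bar Y$ is singular, and so it comes from a point $(u,v)\in[-1,1]\times\R$. By \eqref{neg}, $\zeta':=-\Psi(\bar Y)>0$.

The function $\Psi+(p-\bar p)^2+\Lambda(\rho-\bar\rho)^2$ is affine in $Y$, and has the same value and gradient as $\Psi$ at $\bar Y$. By first-order optimality it is at most $-\zeta'$ on $\mathcal Y$. In view of \eqref{tangent},
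\[
(1-u^2)\Big(Q(0,1)-\frac\omega t\Big)+H(u,v)\le-\zeta'-\zeta N\quad\text{on }[-1,1]\times\R .
\]
Taking $u=v=0$ gives $Q(0,1)<\omega/t$. Taking $u=1$ gives $H(1,v)\le-\zeta'-\zeta v^2$ for all $v$. By homogeneity and continuity, $H(u,v)\le-\zeta'u^2-\zeta v^2$ on $\R^2$. With $(\alpha,\beta)=(u+v,v)$, this is the second inequality in \eqref{dualineq}.
\end{proof}

\end{document}
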